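\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\begin{document}
\title{ON THE THERMODYNAMIC POTENTIAL\\ FOR GHOST FERMIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Euclidean Batalin-Fradkin-Vilkovisky partition function with a thermodynamic potential $\gamma$ for the ghosts is constructed and evaluated in closed form, per unit volume of the space of Lagrange multipliers. The result holds for every compact connected gauge group $G$ and for derivative gauges with no nondegeneracy assumption, so that Gribov copies are admitted. Once the constant mode of the gauge condition is removed, the partition function is gauge independent for every $\gamma$, although $\gamma$ breaks the BRST symmetry. With strictly periodic multipliers the same value is obtained if the gauge condition averages to zero over the centre of $G$; for holonomic gauges on a compact configuration space this condition is also necessary. Projection onto ghost number zero, as proposed by Grensing, is shown to impose the constraints of the centre only. The physical partition function and all gauge invariant thermal correlation functions are obtained instead from the coefficient of $\gamma^{\dim G+\operatorname{rank}G}$.
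\end{abstract}

\numberwithin{equation}{section}
\section*{Introduction and Summary}

In the Batalin-Fradkin-Vilkovisky (BFV) approach \cite{FV,BV,HT}, a system with first class constraints is replaced by a larger one containing ghosts and dynamical Lagrange multipliers. Its partition function is a supertrace. By Schwarz's Lefschetz formula \cite{Schwarz} this is an alternating sum over all cohomology groups of the Becchi-Rouet-Stora-Tyutin (BRST) operator, whereas the physical partition function is a trace over a single one. For a compact gauge group the difference is drastic, since the cohomology of its Lie algebra has Euler characteristic zero.

Grensing \cite{Grensing} derived the path integral for ghost fermions, identified the supertrace with periodic boundary conditions, and gave a path integral argument for the Fradkin-Vilkovisky theorem for homotopic gauge fermions. To isolate the physical states he introduced a thermodynamic potential $\gamma$ for the ghost number and proposed to keep the term independent of $\gamma$. This leaves three problems. The trace has not been shown to exist. The ghost number does not commute with the BRST operator, so neither the Lefschetz formula nor the Fradkin-Vilkovisky theorem applies when $\gamma\neq0$. And it has not been determined which states contribute. We solve these problems for all compact connected gauge groups, keeping the variables, the BRST operator and the gauge-fixing fermion of \cite{Grensing}.

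The related work known to us falls into four groups.
\begin{itemize}
\item Rogers \cite{Rogers} gave conditions on the gauge fermion under which the supertrace is the physical trace. They force the cohomology to vanish at nonzero ghost number, and she verified them in two models with one constraint.
\item Govaerts and Scholtz \cite{GS} computed BFV amplitudes with one constraint and exhibited their dependence on multiplier dependent gauge conditions. BRST inner products can vanish or diverge because of Gribov copies \cite{DSS}; see \cite{HM} for a recent account.
\item On the lattice the vanishing of the BRST partition function is Neuberger's $0/0$ problem \cite{Neuberger}. It has been avoided by modifying the gauge condition \cite{Testa}, by leaving a subgroup unfixed \cite{Schaden,GolSh}, or by adding a Curci-Ferrari mass and applying l'Hospital's rule \cite{KSW,SGW}. The idea of reading off the leading coefficient in a parameter that breaks the BRST algebra is taken from these last papers. In \cite{SGW}, independence of the gauge parameter is arranged by tuning the mass.
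\item In the static diagonal gauge, the ghost determinant without its zero modes formally yields the measure of Weyl's integration formula \cite{BT,MPW}. This is the precedent for our formula at leading order in $\gamma$.
\end{itemize}

Our main result is as follows. Let $G$ have dimension $m$, rank $r$, maximal torus $T$ and Weyl group $W$, and let it act by operators $U(g)$ commuting with the Hamiltonian $H$. Then the partition function per unit multiplier volume, with the constant mode of the gauge condition removed, is
\begin{align*}
\mathcal Z(\beta,\gamma)&=\Big(2\sinh\frac{\beta\gamma}{2}\Big)^{m+r}\int_Td\tau\prod_{\alpha>0}\big(2\cosh\beta\gamma-\tau^{\alpha}-\tau^{-\alpha}\big)\,\Tr U(\tau)e^{-\beta H}\\
&=|W|\,(\beta\gamma)^{m+r}\,\Tr_{\rm phys}e^{-\beta H}+O(\gamma^{m+r+2}).
\end{align*}
The product runs over the positive roots. Neither the gauge condition nor the gauge parameter appears on the right. To our knowledge, gauge independence at nonzero $\gamma$ and the recovery of the physical trace in a general derivative gauge have not been established before.

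In the first section we state the assumptions and construct the evolution kernel. In the second we determine its behaviour at large multipliers, which controls the trace. The tool is averaging in a rotating frame, a classical method whose operator versions may be found in \cite{EKS,BFGY}; the form needed here is proved in full. The third section contains the consequences: the extended Fradkin-Vilkovisky theorem, the criterion for periodic multipliers, and the correct rule for extracting physical states. The concluding section treats $SU(2)$ and lattice gauge theory, and the appendix proves that the time-sliced path integral converges to our kernel.

\section{THE EUCLIDEAN BFV SYSTEM}

\subsection{ASSUMPTIONS AND NOTATION}

Let $G$ be a compact connected Lie group of dimension $m\ge1$ and rank $r$. We fix an invariant inner product on its Lie algebra $\fg$ and an orthonormal basis with $[e_a,e_b]=C^c{}_{ab}e_c$. Haar measures have total mass one.

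The unconstrained system lives on a separable Hilbert space $\mathcal H$ carrying a strongly continuous unitary representation $U$ of $G$. The skew-adjoint generators $X_a=i\varphi_a$ are the constraints, and the physical states are the invariant vectors. The Hamiltonian $H\geq0$ is selfadjoint and commutes with $U$. The gauge conditions are operators $\chi^a$ on $\mathcal H$. We assume:
\begin{itemize}
\item[(i)] $e^{-tH}$ is of trace class for all $t>0$, and $X_a(1+H)^{-1}$ is bounded.
\item[(ii)] For some $0\le\theta<\frac12$ the operators $\chi^a(1+H)^{-\theta}$ are bounded, and the map $g\mapsto U(g)\chi^a(1+H)^{-\theta}U(g)^{-1}$ is continuously differentiable in norm.
\end{itemize}
The derivative in (ii) defines the Faddeev-Popov matrix $[X_b,\chi^a]$. It need not be invertible, and the $\chi^a$ need not commute with one another. The assumptions hold, with $\theta=0$, for a Schr\"odinger operator with smooth invariant potential on a compact Riemannian $G$-manifold and arbitrary smooth functions $\chi^a$.

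The ghosts $\eta^a$ and antighosts $\eta^{\times a}$ act by multiplication on the Grassmann algebra $\mathcal F$ which they generate. Their momenta $\zeta_a$ and $\zeta^\times_a$ are the left derivatives. For estimates we give $\mathcal F$ the positive inner product in which the monomials are orthonormal; traces do not depend on this choice. The ghost number is
\[
N=\eta^a\zeta_a+\eta^{\times a}\zeta^\times_a-m,
\]
and the supertrace is $\Str=\Tr(-1)^{N+m}$. The extended state space is $L^2(\fg;E)$ with $E=\mathcal H\otimes\mathcal F$. The variable $\lambda\in\fg$ is the Lagrange multiplier, and we write $\partial_a=\partial/\partial\lambda^a$.

After continuation to Euclidean time, the BRST operator and gauge fermion of \cite{Grensing} read
\begin{equation}
\Omega=\eta^aX_a-\tfrac12C^a{}_{bc}\eta^b\eta^c\zeta_a+\eta^{\times a}\partial_a,\qquad
\phi=-\zeta_a\lambda^a-\zeta^\times_a\Big(\chi^a+\frac\xi2\partial_a\Big),
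\end{equation}
where $\xi>0$ is the gauge parameter. This is the derivative gauge $\dot\lambda=\chi$. The operators
\[
J_a=[\Omega,\zeta_a]_+=X_a-C^c{}_{ab}\eta^b\zeta_c
\]
generate a unitary representation $R$ of $G$ on $E$. It acts by $U$ on $\mathcal H$, by the coadjoint action on the $\eta^a$, and trivially on the $\eta^{\times a}$. We put $J(v)=v^aJ_a$.

Let $\mathcal D$ be the span of products of Schwartz functions of $\lambda$ with eigenvectors of $H$ in $E$. On $\mathcal D$ the gauge-fixed Hamiltonian is
\begin{equation}\label{K}
K=H+[\Omega,\phi]_+=K_0-Y,\qquad K_0=H-\frac\xi2\partial_a\partial_a-J(\lambda),
\end{equation}
with
\begin{equation}\label{Y}
Y=\chi^a\partial_a+B,\qquad B=\eta^{\times a}\zeta_a+\eta^b[X_b,\chi^a]\zeta^\times_a .
\end{equation}
It commutes with $N$.

\subsection{THE EVOLUTION KERNEL}

For a continuous path $\omega$ in $\fg$, let $g_s[\omega]\in G$ solve $\dot g_s=g_s\omega_s$ with $g_0=1$. Let $w_s$ be Brownian motion in $\fg$ with covariance $\xi s$, and set
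\[
(S_t\psi)(\lambda)=e^{-tH}\,\mathbb E\big[R(g_t[\lambda+w])\,\psi(\lambda+w_t)\big].
\]
Each eigenspace of $H$ is finite dimensional and invariant under $R$, and on it this is the matrix Feynman-Kac formula. Hence $S_t$ is a strongly continuous contraction semigroup with generator $-K_0$ on $\mathcal D$. Differentiation under the expectation shows that it preserves $\mathcal D$ and acts there continuously in the Schwartz topology.

Conditioning on the endpoint gives the kernel
\begin{equation}\label{S}
S_t(\lambda,\lambda')=p_t(\lambda-\lambda')\,\mathbb E\big[R(g_t[\omega])\big]e^{-tH},\qquad
p_t(u)=\frac{e^{-u^2/2\xi t}}{(2\pi\xi t)^{m/2}} .
\end{equation}
Here $\omega_s=(1-s/t)\lambda+(s/t)\lambda'+b_s$, and $b$ is the Brownian bridge on $[0,t]$. Since $\delta g_t\,g_t^{-1}=\int_0^t\Ad(g_s)\delta\omega_s\,ds$, the derivative in the first argument is
\begin{equation}\label{dS}
\partial_aS_t(\lambda,\lambda')=p_t(\lambda-\lambda')\,\mathbb E\Big[\Big(J(v_a)-\frac{(\lambda-\lambda')^a}{\xi t}\Big)R(g_t)\Big]e^{-tH},
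\end{equation}
where
\[
v_a=\int_0^t(1-s/t)\Ad(g_s)e_a\,ds,\qquad |v_a|\le t .
\]

We fix the inverse temperature $\beta>0$ and consider $0<t\le\beta$. The letter $c$ denotes constants independent of $t,\lambda,\lambda'$. By (i), $\|J(v_a)e^{-tH/8}\|\le c$. By (ii), the norms of $\chi^ae^{-tH/8}$ and $Be^{-tH/8}$ are at most $ct^{-\theta}$. Moreover $p_t\le cp_{2t}$ and $|u|p_t(u)\le ct^{1/2}p_{2t}(u)$. With $\delta=\frac12-\theta>0$ we therefore have
\begin{equation}\label{bounds}
\begin{split}
\|S_t(\lambda,\lambda')e^{tH/2}\|&\le c\,p_{2t}(\lambda-\lambda'),\\
\|YS_t(\lambda,\lambda')e^{tH/2}\|&\le c\,t^{\delta-1}p_{2t}(\lambda-\lambda').
\end{split}
\end{equation}
These bounds are uniform in the position of $\lambda$, because $\lambda$ enters $R(g_t)$ unitarily.

We now use the Miyadera-Voigt theorem \cite{Voigt}, \cite[Section III.3.c]{EN}. Let $\mathcal D$ be a dense subspace of the domain of the generator $-K_0$, invariant under $S_t$. Suppose that, for $\psi\in\mathcal D$, the function $YS_t\psi$ is continuous in $t$ and $\int_0^{t_*}\|YS_t\psi\|dt\le q\|\psi\|$ with fixed $t_*>0$ and $q<1$. The theorem says that the closure of $-K_0+Y$ then generates a strongly continuous semigroup, given by the Dyson series.

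The hypothesis holds here, since \eqref{bounds} gives $\|YS_t\|\le ct^{\delta-1}$. Thus $e^{-tK}$ exists and has the kernel $P_t=\sum_{n\ge0}P^{(n)}_t$, where
\begin{equation}\label{Dyson}
P_t^{(n)}(\lambda,\lambda')=\int S_{t_0}(\lambda,\lambda_1)\,YS_{t_1}(\lambda_1,\lambda_2)\cdots YS_{t_n}(\lambda_n,\lambda').
\end{equation}
The integral is over $\lambda_1,\dots,\lambda_n\in\fg$ and over the simplex $t_j>0$, $t_0+\dots+t_n=t$.

H\"older's inequality for trace ideals \cite{Simon}, with exponents $t/t_j$, gives for bounded $A_j$
\begin{equation}\label{Holder}
\big\|A_0e^{-t_0H/2}\cdots A_ne^{-t_nH/2}\big\|_1\le\|A_0\|\cdots\|A_n\|\,\Tr_Ee^{-tH/2}.
\end{equation}
We insert \eqref{bounds} and perform the Gaussian convolutions and the simplex integral. The result is
\begin{equation}\label{majorant}
\|P^{(n)}_t(\lambda,\lambda')\|_1\le c^{n+1}\,\frac{\Gamma(\delta)^nt^{n\delta}}{\Gamma(n\delta+1)}\;p_{2t}(\lambda-\lambda')\,\Tr_Ee^{-tH/2},
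\end{equation}
which is summable in $n$. So $P_t(\lambda,\lambda')$ is a trace class operator on $E$ with a Gaussian bound in $\lambda-\lambda'$. By dominated convergence it is continuous in trace norm.

\subsection{THE PARTITION FUNCTION}

It will turn out that $e^{-\beta K}$ is not of trace class, because the multiplier ranges over an infinite volume. We therefore choose a bounded measurable function $f$ on $\fg$ with compact support and $\int f=1$, and put $f_L(\lambda)=f(\lambda/L)$. We also admit a shift $(\mathcal T_x\psi)(\lambda)=\psi(\lambda-x)$ of the multiplier, and a bounded observable $O$ on $\mathcal H$ commuting with $U$. With $y=e^{\beta\gamma}$ we define
\begin{equation}\label{ZL}
Z_L(x)=\Str\big(f_L\,y^NO\,e^{-\beta K}\,\mathcal T_x\big)=\int d\lambda\,f_L(\lambda)F_x(\lambda),
\end{equation}
where
\[
F_x(\lambda)=\Str_E\,y^NO\,P_\beta(\lambda,\lambda+x).
\]
To justify \eqref{ZL}, note that $f_Le^{-\beta K/2}(1+\lambda^2)^{m/2}$ and $(1+\lambda^2)^{-m/2}e^{-\beta K/2}\mathcal T_x$ are Hilbert-Schmidt by \eqref{majorant}. Their product is of trace class, and its trace is the integral of the composed kernels over the diagonal. The semigroup law for the continuous kernels then gives the right-hand side.

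For $x=0$ and $O=1$ this is the partition function of \cite{Grensing}, with periodic multipliers and a volume cutoff. We shall study both it and
\begin{equation}\label{calZ}
\mathcal Z_O(\beta,\gamma)=\lim_{L\to\infty}L^{-m}\int_\fg dx\,Z_L(x),
\end{equation}
and we write $\mathcal Z$ when $O=1$. The integration over $x$ frees the constant mode of $\dot\lambda$, so that the constant mode of the gauge condition imposes no restriction. Equivalently, it sets the momentum of the multiplier to zero at one instant, which is the usual BRST invariant boundary condition for this variable \cite{HT,GS}.

\section{LARGE LAGRANGE MULTIPLIERS}

\subsection{THE ROTATING FRAME}

Call $\nu\in\fg$ generic if the subgroup $\exp(\mathbb R\nu)$ is dense in a maximal torus $T=T(\nu)$. This means that no nonzero weight of $T$ vanishes at $\nu$. Within the Lie algebra $\ft$ of a maximal torus only countably many hyperplanes are excluded, so almost every $\nu\in\fg$ is generic. Fix such a $\nu$, write $v^\ft$ for the orthogonal projection of $v$ onto $\ft$, and put $h_s=\exp(s\rho\nu)$. We determine the kernel near $\rho\nu$ as $\rho\to\infty$.

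We begin with a fixed continuous path $\omega$ on $[0,t]$. One has $g_s[\rho\nu+\omega]=k_sh_s$, where $\dot k_s=k_s\Ad(h_s)\omega_s$ and $k_0=1$. Put
\[
\bar k_s=\exp\int_0^s\omega^\ft_\sigma\,d\sigma,\qquad
I_s=\int_0^s\big(\Ad(h_\sigma)\omega_\sigma-\omega_\sigma^\ft\big)d\sigma .
\]
No root vanishes at $\nu$, so $I_s\to0$ by the Riemann-Lebesgue lemma. The convergence is uniform in $s$, since $\dot I$ is bounded independently of $\rho$. In a faithful matrix representation,
\[
k_s\bar k_s^{-1}-1=\int_0^sk_\sigma\dot I_\sigma\bar k_\sigma^{-1}\,d\sigma .
\]
The derivatives of $k$ and $\bar k$ are also bounded independently of $\rho$. Integration by parts therefore shows that $k_s\to\bar k_s$ uniformly. A second application of the Riemann-Lebesgue lemma gives, for the vector in \eqref{dS},
\[
v_a=\int_0^t(1-s/t)\Ad(k_s)\Ad(h_s)e_a\,ds\ \longrightarrow\ \frac t2\,e_a^\ft .
\]

With $\omega$ the bridge from $u$ to $u'$, define
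\begin{equation}\label{Sbar}
\bar S_t(u,u')=p_t(u-u')\,\mathbb E\big[R(\bar k_t)\big]e^{-tH}.
\end{equation}
Its derivative in $u$ is \eqref{dS} with $g_t$ and $v_a$ replaced by $\bar k_t$ and $\frac t2e_a^\ft$. Thus $\bar S_t$ obeys \eqref{bounds}, and both it and its derivative commute with $R(T)$.

Since $e^{-tH/8}$ is compact, the map $g\mapsto R(g)e^{-tH/8}$ is norm continuous. Dominated convergence in the expectation now gives, in operator norm,
\begin{equation}\label{freelimit}
\begin{split}
S_t(\rho\nu+u,\rho\nu+u')R(h_t)^{-1}e^{tH/2}&\longrightarrow\bar S_t(u,u')e^{tH/2},\\
YS_t(\rho\nu+u,\rho\nu+u')R(h_t)^{-1}e^{tH/2}&\longrightarrow Y\bar S_t(u,u')e^{tH/2}.
\end{split}
\end{equation}

We insert this in \eqref{Dyson}, after shifting every $\lambda_j$ by $\rho\nu$. By \eqref{bounds} and \eqref{Holder}, dominated convergence applies in trace norm. For $\tau\in T$ write $Y[\tau]=R(\tau)YR(\tau)^{-1}$, and put $s_j=t_0+\dots+t_{j-1}$. Moving all factors $R(h_{t_j})$ to the right, we obtain
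\begin{equation}\label{osc}
P^{(n)}_\beta(\rho\nu+u,\rho\nu+u')R(h_\beta)^{-1}=\int d^ns\;\Phi(s;h_{s_1},\dots,h_{s_n})+o(1).
\end{equation}
The integral is over $0<s_1<\dots<s_n<\beta$, and
\[
\Phi(s;\tau_1,\dots,\tau_n)=\int du_1\cdots du_n\,\bar S_{t_0}(u,u_1)\,Y[\tau_1]\bar S_{t_1}(u_1,u_2)\cdots Y[\tau_n]\bar S_{t_n}(u_n,u').
\]

The function $\Phi$ does not depend on $\rho$. By (ii) it is continuous on $T^n$ in trace norm, and the supremum of its norm over $T^n$ is integrable in $s$. Its Fej\'er means on $T^n$ therefore converge to it in the integrated supremum norm. So it suffices to treat a single Fourier mode on $T^n$, with weights $\kappa_1,\dots,\kappa_n$.

Such a mode contributes to \eqref{osc} an integrable function of $s$ times $\exp\big(i\rho\sum_j\kappa_j(\nu)s_j\big)$. As $\nu$ is generic, the integral tends to zero unless all $\kappa_j$ vanish. In the limit, each $Y[\tau_j]$ is consequently replaced by
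\[
\bar Y=\int_Td\tau\,Y[\tau].
\]
Let $\bar P_\beta$ be the Dyson series \eqref{Dyson} formed with $\bar S$ and $\bar Y$. It depends on $\nu$ only through $T$, and it commutes with $R(T)$. The majorant \eqref{majorant} allows us to sum over $n$, and we have proved that
\begin{equation}\label{averaging}
\big\|P_\beta(\rho\nu+u,\rho\nu+u')-\bar P_\beta(u,u')R(e^{\beta\rho\nu})\big\|_1\longrightarrow0\qquad(\rho\to\infty).
\end{equation}

\subsection{THE VOLUME AVERAGE}

By \eqref{averaging},
\[
F_x(\rho\nu)=\Str_E\,y^NO\,\bar P_\beta(0,x)R(e^{\beta\rho\nu})+o(1).
\]
The first term is a continuous function on $T$, evaluated along a dense one-parameter subgroup. By the Kronecker-Weyl theorem its mean value over $\rho$ is its Haar integral. Hence $F_x(\rho\nu)$ has the mean value
\begin{equation}\label{zT}
z_T(x)=\Str_E\,y^NO\,\bar P_\beta(0,x)\,\Pi,\qquad\Pi=\int_Td\tau\,R(\tau).
\end{equation}

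In polar coordinates \eqref{ZL} reads
\[
L^{-m}Z_L(x)=\int_{|\nu|=1}d\nu\int_0^\infty d\sigma\,\sigma^{m-1}f(\sigma\nu)\,F_x(L\sigma\nu).
\]
For generic $\nu$, the bounded function $F_x$ may be replaced by its mean value in the inner integral as $L\to\infty$. For the indicator function of an interval as weight, this is the definition of the mean value; for an integrable weight it follows by approximation with step functions. Dominated convergence in $\nu$ gives
\begin{equation}\label{density}
z(x):=\lim_{L\to\infty}L^{-m}Z_L(x)=\int d\lambda\,f(\lambda)\,z_{T(\lambda)}(x).
\end{equation}
By \eqref{majorant}, $L^{-m}|Z_L(x)|$ is bounded by a multiple of $p_{2\beta}(x)$, uniformly in $L$. So the limit \eqref{calZ} exists and equals $\int z(x)\,dx$.

\subsection{THE GHOST TRACE}

It remains to compute \eqref{zT}. The operator $K$ does not depend on the choice of orthonormal basis. We take one consisting of vectors $e_i\in\ft$ and $e_A\perp\ft$, and define
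\[
\bar\chi^a=\int_Td\tau\,U(\tau)\chi^aU(\tau)^{-1}.
\]
Under conjugation by $R(\tau)$, the combination $\eta^bX_b$ and the antighosts are invariant, while $\zeta_a$ transforms like $e_a$. Also $[X_i,\bar\chi^a]=0$. Averaging \eqref{Y} therefore gives
\begin{equation}\label{Bbar}
\bar Y=\bar\chi^a\partial_a+\bar B,\qquad\bar B=\eta^{\times i}\zeta_i+\eta^A[X_A,\bar\chi^a]\zeta^\times_a .
\end{equation}

The Faddeev-Popov matrix thus survives the averaging in part, but only in triangular form. The first term of $\bar B$ turns a ghost along $\ft$ into an antighost, and the second turns an antighost into a ghost orthogonal to $\ft$. In terms of the grading
\[
Q=\eta^{\times a}\zeta^\times_a+2\,\eta^A\zeta_A
\]
we have $[Q,\bar B]=\bar B$. All other operators in \eqref{zT} commute with $Q$. Every term containing $\bar B$ raises $Q$ and hence has zero supertrace, so $\bar B$ may be omitted.

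On the range of $\Pi$, the kernel \eqref{Sbar} reduces to $p_t(u-u')e^{-tH}$. The remaining Dyson series consists of convolutions, and Fourier transformation in $x$ replaces $\partial_a$ by $i\mu_a$. The trace over $\mathcal F$ now factors out. It equals
\begin{equation}\label{D}
\begin{split}
D_\gamma(\tau)&=y^{-m}(1-y)^m\det(1-y\Ad\tau)\\
&=\Big(2\sinh\frac{\beta\gamma}2\Big)^{m+r}\prod_{\alpha>0}\big(2\cosh\beta\gamma-\tau^\alpha-\tau^{-\alpha}\big).
\end{split}
\end{equation}
In the first line, $(1-y)^m$ comes from the antighosts and the determinant from the ghosts. In the second we used that $\Ad\tau$ has the eigenvalue $1$ on $\ft$ and the eigenvalues $\tau^{\pm\alpha}$ on the root spaces, and that $m+r$ is even. We arrive at
\begin{equation}\label{master}
\int dx\,e^{i\mu\cdot x}z_T(x)=e^{-\beta\xi\mu^2/2}\int_Td\tau\,D_\gamma(\tau)\,\Tr_{\mathcal H}\,U(\tau)\,O\,e^{-\beta(H-i\mu_a\bar\chi^a)},
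\end{equation}
where the last exponential is given by its Dyson series. Since $z_T$ is continuous and integrable, it is determined by this formula. Together with \eqref{density}, this evaluates the partition function for all $x$ and $\gamma$.

\section{GAUGE INDEPENDENCE AND PHYSICAL STATES}

\subsection{THE FRADKIN-VILKOVISKY THEOREM AT NONZERO $\gamma$}

At $\mu=0$ both $\bar\chi$ and $\xi$ disappear from \eqref{master}. The choice of $T$ disappears as well, because maximal tori are conjugate and $\Tr U(g)Oe^{-\beta H}$ is a class function. We have thus proved our main result.

\medskip\noindent
\emph{Under assumptions \textup{(i)} and \textup{(ii)}, for every $\xi>0$, every cutoff profile $f$ and every complex $\gamma$, the limit \eqref{calZ} exists and equals}
\begin{equation}\label{main}
\mathcal Z_O(\beta,\gamma)=\int_Td\tau\,D_\gamma(\tau)\,\Tr_{\mathcal H}\,U(\tau)\,O\,e^{-\beta H}.
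\end{equation}
\emph{In particular, it is independent of $\chi$, $\xi$ and $f$.}
\medskip

Both sides are Laurent polynomials in $y$, so gauge independence holds for each ghost number separately. This is more than the Lefschetz formula could give, since that concerns the alternating sum only.

The same proof covers several observables at different times. Replace $Oe^{-\beta K}$ in \eqref{ZL} by $O_1e^{-\beta_1K}\cdots O_ke^{-\beta_kK}$, with $\beta_j>0$ and $\sum\beta_j=\beta$. We apply \eqref{averaging} to each factor, and dominate the intermediate integrals by \eqref{majorant}. The operators $R(e^{\beta_j\rho\nu})$ commute with the $O_j$ and the averaged kernels, so they combine to $R(e^{\beta\rho\nu})$. The rest of the argument is unchanged. It gives \eqref{main} with $Oe^{-\beta H}$ replaced by $O_1e^{-\beta_1H}\cdots O_ke^{-\beta_kH}$.

\subsection{PERIODIC MULTIPLIERS}

We return to the strictly periodic partition function, $x=0$. Let $\chi_0^a$ be the average of $U(g)\chi^aU(g)^{-1}$ over the centre of $G$. The centre lies in every maximal torus, so $\chi_0=0$ implies $\bar\chi=0$ for all $T$. Fourier inversion of \eqref{master} then gives
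\begin{equation}\label{periodic}
z(0)=(2\pi\xi\beta)^{-m/2}\,\mathcal Z_O(\beta,\gamma)\qquad\text{if }\chi_0=0 .
\end{equation}

For holonomic gauges the condition is also necessary. Let $G$ act by isometries on a compact connected Riemannian manifold $M$. Let $H=-\frac12\Delta_M+V$ with $V\geq0$ smooth and invariant, and let the $\chi^a$ be smooth real functions. Take $O=1$, a real $\gamma\ne0$, and a profile $f\ge0$ which is positive near the origin. The Feynman-Kac formula and Fourier inversion turn \eqref{master} into
\begin{equation}\label{FK}
z_T(0)=\int_Td\tau\,D_\gamma(\tau)\int d\mathbb W_\tau[q]\;e^{-\int_0^\beta V(q_s)ds}\;p_\beta\Big(\int_0^\beta\bar\chi(q_s)\,ds\Big),
\end{equation}
where $\mathbb W_\tau$ is the Wiener measure on paths with $q_\beta=\tau q_0$.

All weights in \eqref{FK} are positive, and $p_\beta$ has a strict maximum at zero. Hence $z_T(0)\le p_\beta(0)\mathcal Z$. If $\bar\chi$ is nonzero at some point, then $\int\bar\chi(q_s)ds\neq0$ on the open set of paths that spend most of their time near this point. This set has positive measure, so the inequality is then strict.

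We use the standard fact that an irreducible representation has a vector of weight zero if and only if it is trivial on the centre. Indeed, the latter condition says that its highest weight lies in the root lattice, and zero is then a weight \cite[Sections 13 and 21.3]{Humphreys}.

Suppose $\chi^a_0\ne0$. Then $\chi^a$ has a nonzero component $v$ in an irreducible subrepresentation of $L^2(M)$ which is trivial on the centre. Let $v_0\neq0$ be a $T$-invariant vector of this subrepresentation. Its translates span the subrepresentation, so $\langle U(g)v_0,v\rangle\neq0$ for some $g$. The average of $\chi^a$ over $gTg^{-1}$ is then nonzero. By continuity, the same is true of $T(\lambda)$ for generic $\lambda$ in an open cone. With \eqref{density} we obtain the following.

\medskip\noindent
\emph{For these systems $z(0)\le(2\pi\xi\beta)^{-m/2}\mathcal Z(\beta,\gamma)$, with equality if and only if the gauge condition averages to zero over the centre of $G$.}
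\medskip

For example, adding a constant vector $u$ to $\chi=0$ multiplies $z(0)$ by $e^{-\beta u^2/2\xi}$. So the integration over $x$ in \eqref{calZ} cannot be omitted for general gauges.

\subsection{ELIMINATION OF THE UNPHYSICAL STATES}

The prescription of \cite{Grensing}, to retain the term independent of $\gamma$, can be read in two ways. The constant term of the Taylor series in $\gamma$ is zero, by \eqref{D}. The intended meaning is the contribution of ghost number zero, which is the coefficient of $y^0$.

To compute it, decompose $\mathcal H=\bigoplus_\pi V_\pi\otimes\mathcal H_\pi$ into irreducible representations $V_\pi$ with multiplicity spaces $\mathcal H_\pi$, and put $Z_\pi=\Tr_{\mathcal H_\pi}e^{-\beta H}$. The physical partition function belongs to the trivial representation. If $\mathcal F_0$ is the subspace of $\mathcal F$ with $N=0$, then \eqref{main} gives
\begin{equation}\label{gh0}
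\mathcal Z\big|_{N=0}=(-1)^m\sum_\pi n_\pi Z_\pi,\qquad n_\pi=\dim(V_\pi\otimes\mathcal F_0)^T .
\end{equation}

The centre acts trivially on $\mathcal F$, so $n_\pi=0$ unless it acts trivially on $V_\pi$. If it does, $V_\pi$ contains a $T$-invariant vector. So does $\mathcal F_0$, namely $\eta^{\times1}\cdots\eta^{\times m}$, and therefore $n_\pi>0$.

\medskip\noindent
\emph{A multiplet contributes at ghost number zero if and only if the centre of $G$ acts trivially on it, and all contributions have the same sign.}
\medskip

For abelian $G$ the prescription is thus correct, up to the factor $(-1)^m\binom{2m}{m}$. For nonabelian $G$ it fails in every gauge considered here, as soon as $\mathcal H$ contains a nontrivial multiplet that is neutral under the centre.

The physical states are found at a different order. From \eqref{D},
\[
D_\gamma(\tau)=(\beta\gamma)^{m+r}\prod_{\alpha>0}|1-\tau^\alpha|^2+O(\gamma^{m+r+2}).
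\]
Weyl's integration formula \cite{BtD} states that, for a continuous class function $\Psi$,
\[
\int_Td\tau\prod_{\alpha>0}|1-\tau^\alpha|^2\,\Psi(\tau)=|W|\int_Gdg\,\Psi(g).
\]
Since $\int_Gdg\,U(g)$ is the projector onto physical states, \eqref{main} yields
\begin{equation}\label{phys}
\mathcal Z_O(\beta,\gamma)=|W|\,(\beta\gamma)^{m+r}\,\Tr_{\rm phys}Oe^{-\beta H}+O(\gamma^{m+r+2}).
\end{equation}

\medskip\noindent
\emph{If there is a physical state, $\mathcal Z$ vanishes at $\gamma=0$ exactly to order $m+r$, its leading coefficient is $|W|\beta^{m+r}$ times the physical partition function, and}
\begin{equation}\label{ratio}
\lim_{\gamma\to0}\frac{\mathcal Z_O(\beta,\gamma)}{\mathcal Z(\beta,\gamma)}=\frac{\Tr_{\rm phys}Oe^{-\beta H}}{\Tr_{\rm phys}e^{-\beta H}} .
\end{equation}
\medskip

The same holds for several observables at different times, and, if $\chi_0=0$, for ratios of the strictly periodic partition functions \eqref{periodic}. In \eqref{ratio} the limit $L\to\infty$ is taken first. It commutes with the extraction of any Taylor coefficient in $\gamma$, since only the powers $y^{-m},\dots,y^m$ occur.

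Finally, \eqref{phys} shows that the volume cutoff is necessary. If $e^{-\beta K}$ were of trace class, $Z_L(x)$ would be bounded in $L$, and $z$ and $\mathcal Z$ would vanish identically. This is impossible when there is a physical state.

\section{CONCLUDING REMARKS}

We illustrate the results with $G=SU(2)$, for which $m=3$, $r=1$ and $|W|=2$. Let $Z_j$ be the partition function of the multiplets of spin $j$, each counted once. With $\Delta=y-2+y^{-1}$, formula \eqref{main} becomes
\begin{equation}
\mathcal Z=2\Delta^2Z_0+\Delta^3\,(Z_0+Z_1+Z_2+\cdots).
\end{equation}
Half-integer spins are absent. The coefficient of $y^0$ is $-8Z_0-20(Z_1+Z_2+\cdots)$, whereas the coefficient of $(\beta\gamma)^4$ is $2Z_0$. For a free particle on the unit sphere, which has a single physical state, the former equals $-8-20(e^{-\beta}+e^{-3\beta}+\cdots)$ and the latter equals $2$.

A second example is Hamiltonian $SU(n)$ gauge theory on a finite spatial lattice with $\ell$ sites, in which no link joins a site to itself. Here $G=SU(n)^\ell$, and the Kogut-Susskind Hamiltonian, shifted by a constant, satisfies (i). Let $\chi$ at a site be proportional to the traceless antihermitian part of the sum of the link matrices leaving it. Then $\dot\lambda=\chi$ is the lattice Lorenz gauge. A central gauge transformation at that site multiplies these matrices by an $n$-th root of unity, so $\chi_0=0$.

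The strictly periodic partition function per unit multiplier volume therefore begins with
\begin{equation}
z(0)=(2\pi\xi\beta)^{-m/2}\,(n!)^\ell\,(\beta\gamma)^{(n-1)(n+2)\ell}\,\Tr_{\rm phys}e^{-\beta H}+\cdots .
\end{equation}
At $\gamma=0$ we meet Neuberger's indeterminate ratio, and \eqref{ratio} resolves it for every $\xi>0$. The full gauge group is gauge fixed, $\Omega$ remains nilpotent, and no parameter is tuned. Only the temporal boundary condition of the ghosts has been twisted.

The scope of these results is that of the assumptions. We have treated compact groups, Euclidean time, positive $\xi$, and gauge conditions that do not involve the multiplier. Nothing is claimed about the terms of order $o(L^m)$ in $Z_L$, or about the continuum limit of a field theory.

\section{APPENDIX}

We show that $P_\beta$ is the limit of a discrete path integral. Put $\varepsilon=\beta/n$ and
\[
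s_\varepsilon(\lambda,\lambda')=p_\varepsilon(\lambda-\lambda')\,R(e^{\varepsilon\lambda'})\,e^{-\varepsilon H},\qquad
P^{[n]}=s_\varepsilon\big[(1+\varepsilon Y)s_\varepsilon\big]^{n-1},
\]
where products denote composition of kernels. The multiplier and the ghosts are sliced, while $e^{-\varepsilon H}$ is kept exact. The ghost factors are finite matrices. The completeness relation for the Dirac states of \cite{Grensing} writes their product as a Berezin integral, in which $y^N$ twists the periodic boundary condition.

The power $s_\varepsilon^k$ is given by \eqref{S} with $t=k\varepsilon$ and with $\omega_s$ replaced by the step path $\omega_{\varepsilon\lceil s/\varepsilon\rceil}$. Its derivative is given by \eqref{dS}, with the corresponding step function in place of $1-s/t$. Hence \eqref{bounds} holds for $s_\varepsilon^k$, uniformly in $\varepsilon$.

Realize all bridges by rescaling a single one on $[0,1]$. If $\varepsilon\to0$ and $k\varepsilon\to t>0$, the rescaled step paths converge uniformly. As in \eqref{freelimit}, it follows that $s_\varepsilon^ke^{k\varepsilon H/2}\to S_te^{tH/2}$ and $Ys_\varepsilon^ke^{k\varepsilon H/2}\to YS_te^{tH/2}$ in norm, for fixed arguments.

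Expanding the product gives
\[
P^{[n]}=\sum_{j\ge0}\varepsilon^j\sum_{\substack{k_0+\dots+k_j=n\\ k_i\ge1}}s_\varepsilon^{k_0}\,Ys_\varepsilon^{k_1}\cdots Ys_\varepsilon^{k_j}.
\]
The inner sum, multiplied by $\varepsilon^j$, is an integral over $t_1,\dots,t_j$ in a subset of the simplex of \eqref{Dyson}, with $k_i=\lceil t_i/\varepsilon\rceil$ for $i\geq1$. After the integrations over the multipliers, its integrand converges in trace norm to that of \eqref{Dyson} at every interior point. Since $(k_i\varepsilon)^{\delta-1}\le t_i^{\delta-1}$, it is dominated by the integrable function that led to \eqref{majorant}.

Consequently $P^{[n]}(\lambda,\lambda')\to P_\beta(\lambda,\lambda')$ in trace norm, with a Gaussian bound uniform in $n$. The discrete versions of $Z_L(x)$ and of $\int dx\,Z_L(x)$ therefore converge to the quantities evaluated above.

\end{document}
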